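\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\les}{\lessapprox}

\begin{document}

\title[Macroscopic Pair Correlation for Almost All Separations]{Macroscopic Pair Correlation of the Riemann Zeroes Beyond Montgomery's Range, for Almost All Separations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rodgers proved the Bogomolny--Keating formula for the pair correlation of the zeroes of the zeta function, for test functions of frequency $|\alpha|<1$. We centre the test function at a separation $u$ and show, on the Riemann hypothesis, that for almost all $u$ the formula holds with a power saving throughout $|\alpha|<2$. Any substantial extension of this range would produce primes between consecutive squares. We also detect the off-diagonal term of the formula, with its arithmetic factor, as a main term. On the generalized Riemann hypothesis this is done for almost all $u$ in every interval longer than a power of the logarithm of the height.
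\end{abstract}

\maketitle

\section{Introduction}

This note concerns the formula of Bogomolny and Keating \cite{BK} for the distribution of the differences $\gamma-\gamma'$, where $1/2+i\gamma$ and $1/2+i\gamma'$ are zeroes of $\zeta(s)$. The formula has two arithmetic terms, a diagonal one and an oscillating off-diagonal one. Rodgers \cite{Rod} proved it for test functions whose frequency lies in Montgomery's range $|\alpha|<1$, but his theorem cannot distinguish the off-diagonal term from its random matrix counterpart. We show that at almost all separations the range can be doubled and the off-diagonal term can be seen.

We assume the Riemann hypothesis (RH) throughout. Where stated, we also assume its extension (GRH) to Dirichlet $L$-functions. Proofs of both were announced by Alp\"oge and Claude in November 2026; see \cite{Liu} for a written account. Granting them, all our results are unconditional.

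We write $e(x)=e^{2\pi ix}$ and $\LL=\log T$, where $T$ is large. Both $A\les B$ and $A=\tO(B)$ mean that $A\ll B\LL^C$ with $C$ absolute. Zeroes are listed with multiplicity, and $\gamma\neq\gamma'$ refers to distinct entries of the list. We fix a function $\omega$ whose Fourier transform is smooth and compactly supported. Implied constants may depend on $\omega$ and on other fixed parameters.

Let $\theta(t)=\arg\Gamma(\frac14+\frac{it}2)-\frac t2\log\pi$. The mean density of the zeroes is $\bar d(t)=\theta'(t)/\pi$, and with $\tilde t=\theta(t)/\pi$ the unfolded zeroes $\tilde\gamma$ have mean spacing $1$. Put
\begin{align*}
G(s)&=\sum_n\frac{\Lambda(n)^2}{n^s}=\Big(\frac{\zeta'}{\zeta}\Big)'(s)-\sum_p\frac{\log^2p}{(p^s-1)^2},\\
P(z)&=\zeta(1+iz)\zeta(1-iz)\prod_p\Big(1-\frac{(1-p^{-iz})^2}{(p-1)^2}\Big).
\end{align*}
The Bogomolny--Keating density for pairs of zeroes is
\begin{equation}\label{R}
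R(t,t')=\bar d(t)\bar d(t')+\frac1{2\pi^2}\Re\Big[G(1+iz)+e^{-2i(\theta(t)-\theta(t'))}P(z)\Big],\qquad z=t-t'.
\end{equation}
For bounded $z$ it is customary to linearize $\theta$, which gives the density used in \cite{Rod},
$$
R^*_t(z)=\Big(\frac{\log(t/2\pi)}{2\pi}\Big)^2+\frac1{2\pi^2}\Re\Big[G(1+iz)+\Big(\frac t{2\pi}\Big)^{-iz}P(z)\Big].
$$
Our $z$ may be as large as $t$, so we keep the form \eqref{R}.

Let $1\le H\le T$ and $I=(T,T+H]$. We use the test functions
$$
f_u(t,t')=\omega(t-t'-u)\,e\Big((\alpha-\beta)\tfrac{\log T}{2\pi}(t-t')+\beta(\tilde t-\tilde t')\Big).
$$
Here $u$ is the separation and $\alpha$ is the frequency. A part $\beta$ of the frequency is measured against the local density of zeroes rather than against $\frac{\log T}{2\pi}$. Thus $\beta=u=0$ is the case of \cite{Rod}, while $\beta=\alpha$ gives the statistics of the unfolded zeroes. The error in the Bogomolny--Keating formula is
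$$
E(u)=\frac1H\bigg(\sum_{\substack{\gamma,\gamma'\in I\\ \gamma\ne\gamma'}}f_u(\gamma,\gamma')-\iint_{I^2}f_u(t,t')R(t,t')\,dt\,dt'\bigg).
$$
In this normalization the arithmetic terms have size about $1$. The following is essentially the expectation recorded in \cite{Rod}.

\begin{conj}\label{conj}
If $H=T$, $\beta=0$ and $\delta<1/2$, then $E(0)\ll T^{-\delta}$ uniformly for $\alpha$ in any bounded set.
\end{conj}

For $u=0$ and $|\alpha|\le1-\epsilon$, Rodgers proved a smoothed form of the formula with error $O(T^{|\alpha|}/H+\LL H/T+\LL/H)$. From it he deduced a form with a sharp cutoff and error $O(T^{-\delta})$ for any $\delta<\epsilon/2$ \cite[Theorems 1.3 and 1.4]{Rod}. Our first theorem says that, up to logarithms, the first of his error terms controls all separations together.

\begin{thm}\label{one}
Let $\beta=0$. Uniformly for all real $\alpha$ and $1\le H\le T$,
$$
\sup_{u\in\R}|E(u)|+\int_\R|E(u)|^2\,du\les\frac{T^{|\alpha|}}H .
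$$
\end{thm}

The separations fill out an interval of length $2H$. So for almost all of them, the condition $T^{|\alpha|}\le H^{1-\epsilon}$ is relaxed to $T^{|\alpha|}\le H^{2-\epsilon}$.

\begin{cor}\label{corone}
\textup{(a)} Uniformly in $\alpha$,
$$
\frac1T\sum_{0<\gamma\ne\gamma'\le T}\omega(\gamma-\gamma')T^{i\alpha(\gamma-\gamma')}=\int_\R\omega(z)T^{i\alpha z}\,\frac1T\int_0^TR_t^*(z)\,dt\,dz+\tO(T^{|\alpha|-1}).
$$
In particular \cite[Theorem 1.4]{Rod} holds for every $\delta<\epsilon$.

\textup{(b)} Let $H=T$, $\beta=0$, $1\le\alpha_0<2$ and $\delta<1-\alpha_0/2$. Outside a set of $u$ of measure $\tO(T^{\alpha_0-1+2\delta})=o(T)$, we have $|E(u)|\le T^{-\delta}$ simultaneously for all $|\alpha|\le\alpha_0$.
\end{cor}

For $|\alpha|\le 1$, part (b) reaches the exponent of Conjecture \ref{conj} at almost all separations.

When $\beta=0$, $H=T$ and $u$ is large, the off-diagonal term of \eqref{R} oscillates in $t$ and averages out. Beyond Montgomery's range, Theorem \ref{one} therefore says that there are no unpredicted correlations, but it does not exhibit that term. The oscillation is cancelled when $\beta=1$. Our main theorem covers this case.

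\begin{thm}\label{two}
Assume GRH. Let $H=T$, $\alpha\ge0$ and $\epsilon\le\beta\le1/\epsilon$, with $\epsilon>0$ fixed. Let $\UU\subset\R$ be any interval of length $U\in[1,T]$. Put $V=U$ if $\beta=1$, and $V=\min(U^{1/2},T^{1/3})$ otherwise. Then
$$
\frac1U\int_\UU|E(u)|^2\,du\les\Big(\frac{1+T^{\alpha-1}}V\Big)^{1/2}+T^{-\alpha}.
$$
\end{thm}

For $U=T^\nu$ and $\beta=1$ this saves a power of $T$ when $0<\alpha<1+\nu$, so it again reaches every $\alpha<2$. For the unfolded zeroes, with $U\ge T^{2/3}$, it does so when $0<\alpha<4/3$. At $\alpha=\beta=1$ the off-diagonal term is the entire main term. We call $\frac1U\int_\UU|F|^2$ the mean square of $F$ on $\UU$.

\begin{cor}\label{cortwo}
Let
$$
M(u)=\frac1{4\pi^2}\int_{1\le|z|\le T}\omega(z-u)\Big(1-\frac{|z|}T\Big)P(z)\,dz.
$$
On GRH, the mean square on $\UU$ of
$$
\frac1T\sum_{T<\gamma\ne\gamma'\le2T}\omega(\gamma-\gamma'-u)\,e(\tilde\gamma-\tilde\gamma')-M(u)
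$$
is $\tO(U^{-1/2})$. If $U=T$, then on RH alone it is $O_A(\LL^{-A})$ for every $A$. The mean square of $M$ itself is $\gg1$, provided that $\omega\ne0$, $\UU\subset[-T/2,T/2]$, and $U$ exceeds a suitable absolute power of $\log T$.
\end{cor}

\textit{Remark:} We do not prove Conjecture \ref{conj}. At a fixed separation, the case $\alpha=1$ is already formally equivalent to the Hardy--Littlewood conjecture on prime pairs \cite{KS}. One would next hope to remove the restriction on $\alpha$ for almost all separations, and we have not done this either. Theorem \ref{one} reaches $T^{\alpha}=T^2/\LL^{C}$ for some $C$, and the following shows what lies a few logarithms further on.

\begin{prop}\label{leg}
Let $H=T$ and $\beta=0$. Suppose that $\int_\R|E(u)|^2du=o(T)$ uniformly for $T^{3/2}\le T^\alpha\le T^2\LL^5$. Then $\sum_{y<n\le y+c\sqrt y}\Lambda(n)\sim c\sqrt y$ for every fixed $c>0$. In particular there is a prime between any two large consecutive squares.
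\end{prop}

Legendre's conjecture on primes between squares is open even on GRH.

The range $|\alpha|<1$ goes back to Montgomery \cite{Mon}. Conrey and Snaith \cite{CS} derived the Bogomolny--Keating formula from the ratios conjecture. Later work on unnormalized differences \cite{FZ}, on removing RH \cite{BGST} and on twisted correlations \cite{FG} does not evaluate the pair correlation beyond $|\alpha|=1$. The work closest to Theorem \ref{one} is that of Chan \cite{Chan}, who introduced the shift $u$ into Montgomery's function. He evaluated it for $T^\alpha\le T/\log T$, with an error that grows with $|u|$, and for larger $\alpha$ on a strong twin prime conjecture. The supremum bound in Theorem \ref{one} is a refinement of such results by classical means. The new content of this note lies in the mean square bounds.

Several ideas in the proofs are borrowed. Lemma \ref{diag} rests on a form of the Landau--Gonek formula \cite{Gon}. The relation of that formula to primes in short intervals, which underlies Proposition \ref{leg}, is studied in \cite{FSZ}. That sums over zeroes twisted by $e(\tilde\gamma)$ are exponential sums over primes goes back to Linnik, Sprind\v zuk and Fujii; see \cite{Suz}, and \cite{AdR} for the twists $e(\beta\tilde\gamma)$. The expansion of $P$ as a sum over fractions appears formally in \cite{Bog,KS}. The proof of Theorem \ref{two} is modelled on the treatment under GRH of almost all cases of Goldbach's problem \cite{HL,KPP}, combined with a subdivision in the manner of \cite{BI}.

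\section{The explicit formula and an outline of the proofs}

We write $\hat F(r)=\frac1{2\pi}\int F(t)e^{-irt}dt$ and $\check k(t)=\int k(r)e^{irt}dr$. Let $g=\hat\omega$ be supported in $[-c_0,c_0]$. Interchanging $t$ and $t'$ changes the signs of $\alpha,\beta,u$ and reflects $\omega$. So we may assume that $\alpha\ge0$, and we put $x=T^\alpha$.

We use freely that an interval in $[0,3T]$ contains $\int\bar d+O(\LL)$ zeroes, and that $[t,t+1]$ contains $O(\log(|t|+2))$ zeroes. Near $z=0$,
\begin{equation}\label{poles}
G(1+iz)=-z^{-2}+O(1),\qquad P(z)=z^{-2}+O(1).
\end{equation}
Together with the classical bounds on the line $\Re s=1$, this gives
\begin{equation}\label{trivial}
R(t,t')\ll\log^C(2+|t|+|t'|),\qquad E(u)\les\big(1+(|u|-H)_+\big)^{-1}.
\end{equation}

By Stirling's formula, $\theta(t)=\theta_0(t)+O(1/t)$ with $\theta_0(t)=\frac t2\log\frac t{2\pi e}-\frac\pi8$. Replacing $\theta$ by $\theta_0$ in $f_u$ alters $E(u)$ by $\tO(1/T)$, and not at all if $\beta=0$. We therefore take from now on
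$$
f_u(t,t')=\omega(t-t'-u)e^{i\Phi(t)-i\Phi(t')},\qquad\Phi(t)=(\alpha-\beta)\LL t+2\beta\theta_0(t),
$$
so that $e^{\Phi'(t)}=x(t/2\pi T)^\beta$. For a measure or density $\nu$, put $S_\nu(v)=\int_Ie^{i\Phi(t)+ivt}d\nu(t)$. Then
\begin{equation}\label{form}
\iint_{I^2}f_u(t,t')\,d\nu(t)\,d\bar\nu(t')=\int g(v)e^{-iuv}|S_\nu(v)|^2dv.
\end{equation}
When $\nu=\sum_\gamma\delta_\gamma$ we write simply $S$.

To smooth the indicator of $I$, fix $m_0\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and define $W$ by $\hat W=m_0\widehat{\mathbf 1_I}$. This is the convolution of $\mathbf 1_I$ with a fixed entire function of mass $1$ that decays rapidly in horizontal strips. Hence for every $A$,
\begin{equation}\label{W}
(W-\mathbf 1_I)(t)\ll(1+\operatorname{dist}(t,\partial I))^{-A},\quad W(\pm i/2)\ll T^{-A},\quad\|\hat W\|_1\ll\LL.
\end{equation}

\begin{thm}[The explicit formula; see {\cite[\S5.5]{IK}}]
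For $k\in C_c^\infty(\R)$,
$$
\sum_\gamma\check k(\gamma)=\check k(\tfrac i2)+\check k(-\tfrac i2)+\int\check k(t)\bar d(t)\,dt-\sum_n\frac{\Lambda(n)}{\sqrt n}\big(k(\log n)+k(-\log n)\big).
$$
\end{thm}

We need three more standard tools. The first is our only use of GRH.

\begin{lem}\label{grh}
Assume GRH. Let $(a,q)=1$, and let $\psi\in C_c^\infty(\R)$ be supported within a bounded distance of $\log x$. Put
$$
\Sigma(\psi)=\sum_n\frac{\Lambda(n)}{\sqrt n}e\Big(-\frac{an}q\Big)\psi(\log n)-\frac{\mu(q)}{\phi(q)}\int_0^\infty\psi(\log y)\frac{dy}{\sqrt y}.
$$
Then $\Sigma(\psi)\ll\sqrt q\int|\hat\psi(\tau)|\log(q(|\tau|+2))\,d\tau$.
\end{lem}

\begin{proof}
Fix $m\in C_c^\infty$ with $m(r-\log x)=1$ on the support of $\psi$. By Fourier inversion it suffices to show that $\Sigma(\psi_\tau)\ll\sqrt q\log(q(|\tau|+2))$, where $\psi_\tau(r)=m(r-\log x)e^{i\tau r}$. The $n$ not coprime to $q$ contribute $O(\log2q)$. For the other $n$, expand $e(-an/q)$ in characters $\chi$ modulo $q$. The coefficients are at most $\sqrt q/\phi(q)$ in size, and that of the principal character is $\mu(q)/\phi(q)$.

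In $\sum\Lambda(n)\chi(n)n^{-1/2}\psi_\tau(\log n)$ we may replace $\chi$ by the primitive character inducing it, at a cost of $O(\log 2q)$. Write this sum as a Mellin integral of $-L'/L(s,\chi)$ and move the contour to $\Re s=-1/2$. The pole at $s=1$, present only for the principal character, gives the integral in $\Sigma$. The non-trivial zeroes give at most $\sum_{\gamma_\chi}|\check m(\gamma_\chi+\tau)|\ll\log(q(|\tau|+2))$. The new contour and a possible zero at $s=0$ give no more than this.
\end{proof}

\begin{lem}\label{gamma}
For $k\in C_c^\infty(\R)$ and real $\xi\ne0$,
$$
\int_0^\infty e(\xi y)k(\log y)\frac{dy}{\sqrt y}=\frac1{2\pi}\int\check k(t)C_\xi(t)\,dt,
$$
where $|C_\xi(t)|\le|\xi|^{-1/2}$. If $\xi>0$ and $t\ge1$, then $C_\xi(t)=\xi^{-1/2+it}e^{-2i\theta_0(t)}(1+O(1/t))$.
\end{lem}

\begin{proof}
Insert a factor $e^{-\eta y}$, write $k(\log y)=\frac1{2\pi}\int\check k(t)y^{-it}dt$, and let $\eta\to0^+$. This gives the identity with $C_\xi(t)=\Gamma(\frac12-it)(-2\pi i\xi)^{-1/2+it}$. The bound follows from $|\Gamma(\frac12-it)|^2=\pi/\cosh\pi t$, and the same estimate justifies the limit. The last claim is Stirling's formula.
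\end{proof}

\begin{lem}[Gallagher \cite{Gal}]\label{gal}
For a finite complex measure $\nu$ and any interval $\UU$ of length $U$,
$$
\frac1U\int_\UU\Big|\int e^{\pm iuv}d\nu(v)\Big|^2du\ll\sum_{j\in\mathbb Z}|\nu|\big([\tfrac jU,\tfrac{j+1}U)\big)^2.
$$
\end{lem}

\begin{proof}
Majorize $\mathbf 1_\UU$ by a translate of a Fej\'er kernel whose Fourier transform is $O(U)$ and is supported in $[-1/U,1/U]$. Then expand the square.
\end{proof}

Applied to the zeroes themselves, with $U=1$, this gives
\begin{equation}\label{L2}
\int_{-c_0-1}^{c_0+1}|S(v)|^2dv\les H.
\end{equation}

\textit{An outline of the proofs:} By \eqref{form}, the pair correlation is, as a function of $u$, the Fourier transform of $g|S|^2$. Its value at a given $u$ depends on all of $|S|^2$. By Lemma \ref{gal}, its value at a typical $u$ depends only on the places where $|S|^2$ concentrates. For $\beta=0$ these come from single prime powers and give the diagonal term (Lemmas \ref{diag} and \ref{rest}).

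For $\beta>0$, the explicit formula pairs zeroes near $t$ with primes near $\ell(t)=e^{\Phi'(t)+v}$. We cut the graph of $\ell$ into nearly straight pieces and approximate each by a line $t-2\pi(a/q)\ell=\text{constant}$. Along such a line the primes are controlled by the $L$-functions modulo $q$. The outcome (Lemmas \ref{key} and \ref{energy}) is that all concentration is accounted for by the densities
$$
d_\xi(t)=-\frac{c_\xi}{2\pi}\,\xi^{it}e^{-2i\theta_0(t)},\qquad c_\xi=\frac{\mu(q)}{\phi(q)}\,\xi^{-1/2},
$$
where $\xi=a/q$ runs over positive reduced fractions. These densities are nearly orthogonal (Lemma \ref{cross}), and their autocorrelations add up to the off-diagonal term (Lemma \ref{trunc}).

\section{Lemmata}

Let $G_N(s)=\sum_{n\le N}\Lambda(n)^2n^{-s}$. Put $b_0=\bar d$ and $b_{\pm\log n}(t)=-\frac{\Lambda(n)}{2\pi\sqrt n}n^{\mp it}$ for $n\ge2$.

In the first two lemmas $\beta=0$ and $1\le x\le T^2$. We set $X=e^{c_0+2}x$ and $\Xi=\{0\}\cup\{\pm\log n:2\le n\le X\}$, and
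$$
R^{\rm diag}(t,t')=\sum_{\lambda\in\Xi}b_\lambda(t)\overline{b_\lambda(t')}=\bar d(t)\bar d(t')+\frac1{2\pi^2}\Re\,G_X(1+i(t-t')).
$$

\begin{lem}\label{diag}
Let $E_1(u)=\sum_{\gamma,\gamma'\in I}f_u(\gamma,\gamma')-\iint_{I^2}f_uR^{\rm diag}$. Then $\sup|E_1|\les x$ and $\int|E_1|^2\les xH$.
\end{lem}

\begin{proof}
Write $S_\lambda=S_{b_\lambda}$ and $D=|S|^2-\sum_{\lambda\in\Xi}|S_\lambda|^2$. By \eqref{form}, $E_1(u)=\int g(v)D(v)e^{-iuv}dv$.

Let $|v|\le c_0$ and $r=v+\log x$. The explicit formula with $\check k(t)=W(t)e^{irt}$, together with \eqref{W}, gives
$$
S(v)=S_0(v)+\sum_{0\ne\lambda\in\Xi}m_0(\lambda-r)S_\lambda(v)+O(\LL).
$$
We have $S_\lambda(v)\les e^{-|\lambda|/2}\min(H,|r-\lambda|^{-1})$, and the points of $\Xi$ within $2$ of $r$ are $\gg1/x$ apart. Let $\lambda_*$ be a point of $\Xi$ nearest to $r$, so that $|r-\lambda_*|\le1$, and put $\rho(v)=\min(H,|r-\lambda_*|^{-1})$. Then
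$$
S_{\lambda_*}\les x^{-1/2}\rho,\qquad\sum_{\lambda\ne\lambda_*}|S_\lambda|\les x^{1/2},\qquad S=S_{\lambda_*}+\tO(x^{1/2}).
$$
Hence $D\les x+\rho$, and so also $D^2\les x|D|+\rho^2$.

There are $O(x)$ possible values of $\lambda_*$. So, integrating over $|v|\le c_0$, we have $\int\rho\les x$ and $\int\rho^2\ll xH$. The first of these gives $\sup|E_1|\les x$. By \eqref{L2} and Plancherel's theorem for each $S_\lambda$, we also have $\int|D|\les H$. Therefore $\int D^2\les xH$, and Plancherel's theorem finishes the proof.
\end{proof}

\begin{lem}\label{rest}
The same two bounds hold for
$$
E_2(u)=\sum_{\gamma\in I}f_u(\gamma,\gamma)+\iint_{I^2}f_u\,(R-R^{\rm diag}).
$$
\end{lem}

\begin{proof}
Let $I_u=I\cap(I-u)$. We first replace the domain $I^2$ by $\{t\in\R,\ t'\in I_u\}$. Put $w=t-t'-u$. Where the two domains differ, $t'+u$ is within $|w|$ of an endpoint of $I$, and $|w|\ge|u|-H$. By \eqref{trivial} the cost is $\les(1+(|u|-H)_+)^{-1}$, which is acceptable for both bounds. At the same cost we replace the sum over $\gamma$ by $\omega(-u)\int_{I_u}\bar d$.

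Fix $t'\in I_u$, write $t=t'+z$, and put $F(z)=\omega(z-u)x^{iz}$. Let $\mathcal X(s)=\zeta(s)/\zeta(1-s)$, so that $\mathcal X(\frac12\pm it)=e^{\mp2i\theta(t)}$. Then $R-\bar d(t)\bar d(t')=(h_++h_-)/4\pi^2$, where
$$
h_\pm(z)=G(1\pm iz)+\frac{\mathcal X(\frac12\pm i(t'+z))}{\mathcal X(\frac12\pm it')}P(\pm z).
$$
By \eqref{poles}, $h_\pm$ has a simple pole at $0$ with residue $\mp2i\theta'(t')$. Take principal values, and move the contour down for $h_+$ and up for $h_-$. Accounting for the two half residues, we get
$$
F(0)\bar d(t')+\frac1{4\pi^2}\int_\R F\,(h_++h_-)\,dz=\frac1{4\pi^2}\sum_\pm\int_{\Im z=\mp1/4}F\,h_\pm\,dz.
$$
On the new lines the Dirichlet series for $G$ converges absolutely. Its terms with $n>X$ integrate to zero, by the support of $g$. The terms with $n\le X$ cancel the corresponding terms of $R^{\rm diag}$. It remains to bound
$$
J_\pm(u)=\int_{I_u}\int_{\Im z=\mp1/4}F(z)\frac{\mathcal X(\frac12\pm i(t'+z))}{\mathcal X(\frac12\pm it')}P(\pm z)\,dz\,dt',
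$$
which vanishes unless $|u|\le H$.

Move the contour to $z=w\mp i\eta$, where $\eta=1$ or $\eta=\frac12-\frac1\LL$. The only pole that can be crossed is that of $\mathcal X$, at $z=-t'\mp i/2$. Since $t'+u>T$, the decay of $\omega$ shows that this pole and the range $|w-u|>T/2$ contribute $O(T^{-10})$.

In the remaining range we have $t'+w\in[T/2,3T]$ and $P(\pm z)\ll|\zeta(1-\eta+iw)|$. The quotient of the $\mathcal X$'s is
$$
\Big(\frac{t'+w}{2\pi}\Big)^{-\eta}e^{\mp2i(\theta_0(t'+w)-\theta_0(t'))}\big(1+O(1/T)\big).
$$
The derivative of this phase in $t'$ is $\mp\log(1+w/t')$, which is monotonic and of size $\gg|w|/T$. So the first derivative test gives
$$
J_\pm(u)\ll\Big(\frac xT\Big)^\eta\int_{|w|\le2T}\frac{|\zeta(1-\eta+iw)|}{(1+|w-u|)^2}\min\Big(H,\frac T{|w|}\Big)dw+T^{-10}.
$$
Taking $\eta=1$ and using $\zeta(iw)\ll1+|w|$, we obtain $J_\pm\ll x$. Now take $\eta=\frac12-\frac1\LL$. We have $\int_{-Z}^Z|\zeta(1-\eta+iw)|^2dw\ll Z\log2Z$ for $Z\ge1$ \cite[Theorem 7.2(A)]{Tit}. Young's inequality then gives $\int|J_\pm|^2du\les(x/T)\cdot HT=xH$.
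\end{proof}

From here on $H=T$, and $N$ is a parameter with $2\le N\le U^{1/2}\le T^{1/2}$. We call a function \emph{negligible} if its mean square on every interval of length $U$ is $\tO(1/N)$. By Minkowski's inequality, if $\varrho$ is negligible then so is $u\mapsto\int|\omega(z-u)\varrho(z)|\,dz$.

The \emph{height} of a positive reduced fraction $a/q$ is $aq$. Let $\FF_N$ be the set of such fractions of height at most $N$. Since $|\log(n/n')|\ge\frac12(nn')^{-1/2}$ for distinct positive integers $n,n'$,
\begin{equation}\label{space}
|\log(\xi/\xi')|\ge\frac1{2N}\qquad\text{for distinct }\xi,\xi'\in\FF_N.
\end{equation}
For $q\le T$ we have $c_{a/q}^2\les1/aq$. Hence $\sum_{\FF_N}c_\xi^2\les1$ and $\sum_{\FF_N}|c_\xi|\les N^{1/2}$. Put
$$
P_N(z)=\sum_{\xi\in\FF_N}c_\xi^2\,\xi^{iz},\qquad d^\sharp=\sum_{\xi\in\FF_N}d_\xi,\qquad S^\sharp=S_{d^\sharp}.
$$
Let $R_N$ be obtained from \eqref{R} on replacing $G$, $P$ and $\theta$ inside the bracket by $G_N$, $P_N$ and $\theta_0$. Then
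\begin{equation}\label{RN}
R_N(t,t')=\sum_bb(t)\overline{b(t')},
\end{equation}
where $b$ runs over the $b_\lambda$ with $|\lambda|\le\log N$, and over the $d_\xi$ and $\overline{d_\xi}$ with $\xi\in\FF_N$.

\begin{lem}\label{trunc}
There is a negligible function $\varrho$ such that $|P(z)-P_N(z)|\le\varrho(z)$ for $1\le|z|\le T$, and $|R(t,t')-R_N(t,t')|\le\varrho(t-t')$ on $I^2$.
\end{lem}

\begin{proof}
For $\Re s>0$ and real $z$, summing over all positive reduced fractions gives
\begin{align*}
\sum_{\xi=a/q}\frac{c_\xi^2\,\xi^{iz}}{(aq)^s}&=\prod_p\Big(\frac1{1-p^{-1-s+iz}}+\frac{p^{1-s-iz}}{(p-1)^2}\Big)\\
&=\zeta(1+s-iz)\zeta(1+s+iz)\prod_p\big(1-p^{-1-s-iz}\big)\Big(1+\frac{p^{1-s-iz}-p^{-2s}}{(p-1)^2}\Big).
\end{align*}
The factors of the last product are $1+O(p^{-6/5})$ for $\Re s\ge-2/5$. At $s=0$ the whole expression equals $P(z)$.

Let $1\le|z|\le T$. Apply Perron's formula to the terms with $aq<\lfloor T\rfloor+\frac12$, truncating at $|\Im s|=2T$, and move the contour to $\Re s=-2/5$. The pole at $0$ gives $P(z)$, and the poles at $\pm iz$ give $\tO(1/|z|)$. On RH the zeta factors are $O(T^{\epsilon})$ on the new contour \cite[Chapter XIV]{Tit}, so everything else is $O(T^{-1/3})$. The same argument applies to $G(1+iz+s)$, which has a double pole at $s=-iz$. Thus
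$$
|P(z)-P_T(z)|+|G(1+iz)-G_T(1+iz)|\les|z|^{-1}+T^{-1/3}.
$$

Next, $P_T-P_N$ is the Fourier transform of a positive measure of total mass $\tO(1)$. By \eqref{space}, an interval of length $1/U$ contains $\log\xi$ for $O(1+Z/U)$ fractions $\xi$ of height in $(Z,2Z]$, and each has mass $\tO(1/Z)$. Summing over dyadic $Z\in[N,T]$, the interval has mass $\tO(1/N)$. By Lemma \ref{gal}, $P_T-P_N$ is negligible. So is $(G_T-G_N)(1+iz)$, for the same reason.

Finally, $R$ and $R_N$ are both $\tO(1)$ when $|z|\le1$, and exchanging $\theta_0$ for $\theta$ alters $R_N$ by $\tO(1/T)$. We may therefore take
$$
\varrho(z)=|(P_T-P_N)(z)|+|(G_T-G_N)(1+iz)|+\tO\big((1+|z|)^{-1}+T^{-1/3}\big).\qedhere
$$
\end{proof}

In the remaining lemmas $\beta$ and $V$ are as in Theorem \ref{two}. We put $K=1+x/T$ and suppose that
\begin{equation}\label{N}
2\le N\le c\min\big(x,(V/K)^{1/2}\big),
\end{equation}
where $c>0$ is sufficiently small in terms of $c_0$ and $\epsilon$. This forces $2/c\le x\le T^2$. Let $(U_1,\Delta)=(U,T)$ if $\beta=1$, and $(U_1,\Delta)=(V^2,T/V)$ otherwise. In both cases
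\begin{equation}\label{param}
V\le U_1\le\min(U,\Delta),\qquad\Delta U_1=TV,\qquad|\beta-1|\frac\Delta T\ll\frac1V.
\end{equation}

By a \emph{packet} we mean a function $F(t)=F_0(t)e^{i\Phi(t)+ivt}$ with $|v|\le c_0+3$, where $F_0$ is smooth, is supported in an interval $J\subset[T/2,3T]$ of length $\Delta$, and satisfies
$$
\|F_0\|_2+U_1\|F_0'\|_2\le1.
$$
Note that $\|F_0\|_\infty\le\|F_0'\|_1\le\Delta^{1/2}/U_1$. We write $\ell(t)=e^{\Phi'(t)+v}$, which is $\asymp x$ on $J$.

\begin{lem}\label{mult}
Let $F$ be a packet and fix $m\in C_c^\infty(\R)$. Define $\Pi_mF$ by $\widehat{\Pi_mF}(r)=m(r-\log x)\hat F(r)$. Then $D=\Pi_mF-m(\log(\ell/x))F$ satisfies
$$
\|D\|_2\ll\frac1{U_1},\qquad\sum_\gamma|D(\gamma)|+\int|D|\,(1+|\bar d|)\les\frac{\Delta^{1/2}}{U_1}.
$$
\end{lem}

\begin{proof}
Redefine $\Phi$ outside $[T/2,3T]$ so that $\Phi''\ll1/T$ on all of $\R$. We have $\Pi_mF(t)=\int\hat m(h)x^{-ih}F(t+h)\,dh$, and
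$$
F(t+h)=F(t)\ell(t)^{ih}+O\big(|F_0(t+h)-F_0(t)|+h^2|F_0(t)|/T\big).
$$
Since $\hat m$ decays rapidly,
$$
D(t)\ll\int\frac{|F_0'(t+h)|}{(1+|h|)^{10}}\,dh+\frac{|F_0(t)|}T .
$$
Both claims follow from this.
\end{proof}

The next lemma is the main step. It says that against a single packet the zeroes behave like $d^\sharp$.

\begin{lem}\label{key}
Assume GRH. For every packet $F$,
$$
\sum_\gamma F(\gamma)-\int Fd^\sharp\les(\Delta/N)^{1/2}.
$$
\end{lem}

\begin{proof}
\emph{Step 1: a rational slope.} Pick $t_0\in J$ and put $\xi_0=1/(2\pi\ell'(t_0))\asymp T/x$. Let $Q=(KV)^{1/2}$. By Dirichlet's theorem there is a reduced fraction $\xi=a/q$ with $q\le Q$ and $|\xi-\xi_0|\le1/qQ$. By \eqref{N} we have $1/Q\le c/K\le cT/x$. Hence $\xi$ is positive and $\xi\asymp T/x$.

Put $\tau(t)=t-2\pi\xi\ell(t)$ and $\tau_0=\tau(t_0)\ll T$. By \eqref{param}, on $J$ we have
$$
\tau'(t)=1-\frac\xi{\xi_0}\Big(\frac t{t_0}\Big)^{\beta-1}\ll\frac1V+\frac K{qQ}.
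$$
So $\tau(t)-\tau_0\ll Y$ on $J$, where
\begin{equation}\label{Y}
Y=\frac\Delta V+\frac{K\Delta}{qQ}\ge\frac T{U_1}\ge1,\qquad qY\le2\Delta\Big(\frac KV\Big)^{1/2}\ll\frac\Delta N.
\end{equation}

\emph{Step 2: localization.} Fix $m\in C_c^\infty$ equal to $1$ on all possible values of $\log(\ell(t)/x)$ for $t\in[T/2,3T]$. Fix also $m_1\in C_c^\infty$ with $m_1(r)=e^r$ on the support of $m$. Put
$$
k(r)=m(r-\log x)\hat F(r),\qquad\psi(r)=e(\xi e^r)k(r).
$$
Differentiating,
$$
e(-\xi e^r)\big(\psi'(r)+i\tau_0\psi(r)\big)=m'(r-\log x)\hat F(r)-i\,m(r-\log x)\hat F_1(r),
$$
where $F_1=(t-\tau_0)F-2\pi\xi x\,\Pi_{m_1}F$. By Lemma \ref{mult}, $F_1$ differs from $(\tau(t)-\tau_0)F$ by $O(T/U_1)$ in $L^2$. Therefore
\begin{equation}\label{psi}
\|\psi\|_2\ll1,\qquad\|\psi'+i\tau_0\psi\|_2\ll Y.
\end{equation}
By Plancherel's theorem and the Cauchy--Schwarz inequality with the weight $1+(s+\tau_0)^2/Y^2$,
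\begin{equation}\label{L1}
\int|\hat\psi(s)|\log(q(|s|+2))\,ds\les Y^{1/2}.
\end{equation}

\emph{Step 3: the term at $\xi$.} For a positive reduced fraction $\xi'=a'/q'$, put
$$
\mathcal M(\xi')=\frac{\mu(q')}{\phi(q')}\int_0^\infty e(\xi'y)k(\log y)\frac{dy}{\sqrt y}.
$$
Since $\check k=\Pi_mF$ and $c_{\xi'}\ll1$, Lemmas \ref{gamma} and \ref{mult} give
\begin{equation}\label{M}
\int Fd_{\xi'}=-\mathcal M(\xi')+\tO(\Delta^{1/2}/U_1).
\end{equation}
Now apply the explicit formula to $k$. We have $k(-\log n)=0$, because $x\ge2/c$. The terms $\check k(\pm i/2)$ are $O(T^{-10})$, because $F$ is supported in $t\ge T/2$ and $x\le T^2$. By Lemma \ref{mult} we may replace $\check k$ by $F$ in the sum over zeroes and in the integral against $\bar d$. That integral is then $\tO(\Delta^{1/2}/U_1)$, by an integration by parts, since $\Phi'+v\ge1$ on $J$. The sum over primes is $\Sigma(\psi)+\mathcal M(\xi)$. So by \eqref{M}, Lemma \ref{grh}, \eqref{L1} and \eqref{Y},
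\begin{equation}\label{main}
\sum_\gamma F(\gamma)-\int Fd_\xi=-\Sigma(\psi)+\tO(\Delta^{1/2}/U_1)\les(\Delta/N)^{1/2}.
\end{equation}
If $\xi\notin\FF_N$ then $d_\xi\les N^{-1/2}$, so $\int Fd_\xi$ obeys the same bound.

\emph{Step 4: the other fractions.} It remains to bound $\sum|\int Fd_{\xi'}|$ over $\xi'\in\FF_N\setminus\{\xi\}$. For a single such $\xi'$, write $e(\xi'y)k(\log y)=e((\xi'-\xi)y)\psi(\log y)$. Since $|\xi'-\xi|\ge1/qq'$, Lemma \ref{gamma} and \eqref{L1} give
$$
\mathcal M(\xi')\les\frac{(qq'Y)^{1/2}}{\phi(q')}\ll(\Delta/N)^{1/2}.
$$
By \eqref{M}, any one term is therefore acceptable.

Now let $\lambda_0=\Phi'(t_0)+v-2\theta_0'(t_0)$, and discard the $\xi'$ for which $|\lambda_0+\log\xi'|$ is least. We have
$$
\int Fd_{\xi'}=-\frac{c_{\xi'}}{2\pi}\int F_2(t)e^{i(\lambda_0+\log\xi')t}dt,\qquad F_2(t)=F_0(t)e^{i(\Phi(t)+vt-2\theta_0(t)-\lambda_0t)}.
$$
The phase in $F_2$ has derivative $(\beta-1)\log(t/t_0)$, so $\|F_2'\|_1\ll\Delta^{1/2}/V$ by \eqref{param}. Integrating by parts and using \eqref{space}, we find that the remaining terms total $\les N\Delta^{1/2}/V\le\Delta^{1/2}/N$.
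\end{proof}

\begin{lem}\label{energy}
Assume the conclusion of Lemma \ref{key}. Then for $|v_0|\le c_0+1$,
$$
\int_{v_0}^{v_0+1/U}|S(v)-S^\sharp(v)|^2dv\les T/N.
$$
\end{lem}

\begin{proof}
Choose $O(T/\Delta)$ smooth functions $W_j\ge0$ with $W_j'\ll1/\Delta$, supported in intervals $J_j\subset[T/2,3T]$ of length $\Delta$ and bounded overlap. Arrange that $W^\circ=\sum W_j$ is at most $1$, and equals $1$ on $I$. Let $\nu=\sum_\gamma\delta_\gamma-d^\sharp(t)\,dt$, and put $S^\circ(v)=\int W^\circ e^{i\Phi+ivt}d\nu$.

Let $|v|\le c_0+3$, let $h\in L^2[0,1/U_1]$ have norm $1$, and put $B=\check h$. Then $\|B\|_2+U_1\|B'\|_2\ll1$. Since $U_1\le\Delta$, the function $W_jBe^{i\Phi+ivt}$ is a packet times a constant $O(n_j)$, where
$$
n_j=\|B\|_{L^2(J_j)}+U_1\|B'\|_{L^2(J_j)},\qquad\sum_jn_j^2\ll1.
$$
By Lemma \ref{key},
$$
\int h(w)S^\circ(v+w)\,dw=\sum_j\int W_jBe^{i\Phi+ivt}d\nu\les\Big(\frac\Delta N\Big)^{1/2}\sum_jn_j\ll\Big(\frac TN\Big)^{1/2}.
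$$
By duality, and because $U_1\le U$, we get $\int_v^{v+1/U}|S^\circ|^2\les T/N$.

We now restore the sharp cutoff. We have $|W^\circ W-\mathbf 1_I|\le|W-\mathbf 1_I|$ and $d^\sharp\les N^{1/2}$, so \eqref{W} gives
$$
S(v)-S^\sharp(v)=\int_{-2}^2\hat W(s)S^\circ(v+s)\,ds+\tO(N^{1/2}).
$$
The lemma follows from Minkowski's inequality and $\|\hat W\|_1\ll\LL$.
\end{proof}

\begin{lem}\label{cross}
Uniformly in $u$,
$$
\frac1T\sum_{\substack{\xi,\xi'\in\FF_N\\ \xi\ne\xi'}}\iint_{I^2}f_u(t,t')d_\xi(t)\overline{d_{\xi'}(t')}\,dt\,dt'\les N^{-1/2}.
$$
\end{lem}

\begin{proof}
Fix $z=t-t'$ and integrate in $t'$. The phase has the monotonic derivative $(\beta-1)\log(1+z/t')+\log(\xi/\xi')$, and $|\log(1+z/t')|\le|z|/T$.

Suppose first that $|(\beta-1)z|\le T/4N$. By \eqref{space} the integral is $\ll|c_\xi c_{\xi'}|/|\log(\xi/\xi')|$. These bounds sum to $\les N\sum c_\xi^2\les N$.

Otherwise $\beta\ne1$, so $N\le T^{1/6}$, and the second derivative of the phase is of size $\gg1/NT$. The second derivative test then gives a total $\ll(NT)^{1/2}(\sum|c_\xi|)^2\les N^{3/2}T^{1/2}$.

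In both cases the total is $\les TN^{-1/2}$. It remains to integrate against $|\omega(z-u)|$.
\end{proof}

\section{Proofs of Theorems \ref{one} and \ref{two} and their consequences}

\begin{proof}[Proof of Theorem \ref{one}]
If $x>T^2$, the theorem follows from \eqref{trivial}. Otherwise $HE=E_1-E_2$, and we apply Lemmas \ref{diag} and \ref{rest}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corone}]
(a) Divide $(0,T]$ into $O(\LL)$ dyadic intervals and one bounded interval. Apply Theorem \ref{one} to each dyadic interval, with $u=0$ and the same $x$. Pairs that do not lie in a common dyadic interval contribute $\tO(1)$, both to the sum and to the integral. So the sum over zeroes equals $\iint_{(0,T]^2}f_0R+\tO(x)$.

For $2\le t\le T$ we claim that $R(t+z,t)-R_t^*(z)\les(1+|z|)^3/t$. For $|z|>t/2$ this follows from \eqref{trivial} and the similar bound for $R^*_t$. For $|z|\le t/2$ it follows from Stirling's formula, by which the two phases differ by $O((|z|+z^2)/t)$. Near $z=0$ one notes that their cosines then differ by $O(\LL z^2/t)$, which cancels the pole of $P$. The range $t<2$ and the condition $0<t+z\le T$ affect the integrals by $\tO(1)$. This proves (a).

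(b) Let $h(\alpha)=T^{-i\alpha u}E(u)$. Then $h'(\alpha)/\LL$ is the same expression formed with $iz\omega(z)$ in place of $\omega(z)$. Moreover $\sup|h|^2\ll\int(|h|^2+|h'|^2)$ on $[-\alpha_0,\alpha_0]$. So Theorem \ref{one} gives $\int\sup_{|\alpha|\le\alpha_0}|E(u)|^2du\les T^{\alpha_0-1}$. Now apply Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Let $N=c\min(x,(V/K)^{1/2})$. If $N<2$, the theorem follows from \eqref{trivial}. Otherwise \eqref{N} holds, and we must show that $E$ is negligible. We show that both sides of the formula differ negligibly from
$$
M_N(u)=\frac1T\sum_{\xi\in\FF_N}\iint_{I^2}f_u(t,t')d_\xi(t)\overline{d_\xi(t')}\,dt\,dt'.
$$

Consider first the zeroes. The terms $\gamma=\gamma'$ may be restored, since $\LL\,\omega(-u)$ is negligible. By \eqref{space} and Lemma \ref{gal} we have $\int_I|d^\sharp|^2\les T$, so by Plancherel's theorem $S^\sharp$ satisfies \eqref{L2}. Apply Lemma \ref{gal} to the measure $T^{-1}g(v)(|S|^2-|S^\sharp|^2)\,dv$. Let $\mathcal V$ run over the intervals $[j/U,(j+1)/U)$ that meet $[-c_0,c_0]$. By the Cauchy--Schwarz inequality, Lemma \ref{energy} and \eqref{L2}, the Fourier transform of this measure has mean square
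$$
\ll\frac1{T^2}\sum_{\mathcal V}\int_{\mathcal V}|S-S^\sharp|^2\int_{\mathcal V}(|S|+|S^\sharp|)^2\les\frac1N.
$$
By \eqref{form} we may therefore replace the zeroes by $d^\sharp$. Lemma \ref{cross} then leaves $M_N(u)$.

Consider next the integral. By Lemma \ref{trunc} we may replace $R$ by $R_N$, which we expand by \eqref{RN}. The terms $b=d_\xi$ give $M_N(u)$. For every other $b$ and $|v|\le c_0$, the phase in $S_b(v)$ has a monotonic derivative which is at least $\log(x/N)-O(1)\ge1$. Hence $S_b(v)\ll\sup_I|b|$. Since $\sum_b\sup_I|b|^2\les1$, these terms contribute $\tO(1/T)$, by \eqref{form}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cortwo}]
Let $\alpha=\beta=1$, so that $K=2$, $V=U$ and
$$
M_N(u)=\frac1{4\pi^2}\int_{|z|\le T}\omega(z-u)\Big(1-\frac{|z|}T\Big)P_N(z)\,dz.
$$
By Lemma \ref{trunc}, $M-M_N$ is negligible. The first claim is trivial for bounded $U$. Otherwise it follows from the preceding proof, with $N=c(U/2)^{1/2}$.

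For the lower bound, keep this $N$. When $|u|\le T/2$,
$$
M_N(u)=\frac{1-|u|/T}{2\pi}\sum_{\xi\in\FF_N}c_\xi^2\,g(-\log\xi)\,\xi^{iu}+\tO(1/T).
$$
By \eqref{space} and the mean value theorem of \cite{MV}, the sum has mean square $(1+O(N/U))\sum_{\FF_N}c_\xi^4|g(-\log\xi)|^2$. This is $\gg1$, because fractions with squarefree denominator are dense. When $U$ exceeds a large power of $\LL$, the mean square of $M-M_N$ is $o(1)$, and the lower bound follows.

Finally let $U=T$ and assume only RH. It suffices to prove Lemma \ref{key} with $N=\LL^B$ for arbitrarily large fixed $B$, since GRH was used nowhere else. In its proof take $Q=T\LL^{-B}$. Then $\xi\asymp1$ and $Y=1+2\LL^B/q$, so that still $qY\ll T/N$. Only the bound for $\Sigma(\psi)$ in \eqref{main} needs a new proof.

Since $\beta=1$, we have $\tau_0=t_0(1-\xi/\xi_0)\ll Y$. So \eqref{psi} gives $\|\psi\|_1+\|\psi'\|_1\ll Y$, and by partial summation
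$$
\Sigma(\psi)\ll\frac Y{T^{1/2}}\max_{y\asymp T}\bigg|\sum_{n\le y}\Lambda(n)e\Big(-\frac{an}q\Big)-\frac{\mu(q)}{\phi(q)}y\bigg|.
$$
If $q\le\LL^B$, the maximum is $O(T\LL^{-2B})$ by the Siegel--Walfisz theorem. If $\LL^B<q\le Q$, then $Y\ll1$, and by Vinogradov's estimate \cite[Theorem 13.6]{IK} the maximum is
$$
\ll\big(Tq^{-1/2}+T^{4/5}+(Tq)^{1/2}\big)\LL^4\ll T\LL^{4-B/2}.
$$
In both cases $\Sigma(\psi)\les(T/N)^{1/2}$, as required.
\end{proof}

We end with the obstruction at $\alpha=2$.

\begin{proof}[Proof of Proposition \ref{leg}]
Let $T^{3/2}\le x\le T^2\LL^5$, and apply Lemma \ref{trunc} with $U=T$ and $N=T^{1/4}$. For every $b$ in \eqref{RN}, the phase in $S_b(v)$ has derivative at least $\log(x/TN)-O(1)\ge1$. As in the proof of Theorem \ref{two}, it follows that $\frac1T\iint f_uR$ is negligible. It also decays rapidly for $|u|>2T$, so its square has integral $o(T)$ over $\R$. The same is true of the contribution of $\gamma=\gamma'$. The hypothesis, \eqref{form} and Plancherel's theorem now give $\int|g|^2|S|^4dv=o(T^3)$.

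Fix $v_0$ with $g(v_0)\ne0$ (we of course assume $\omega\neq0$), and a Schwartz function $\kappa$ with $\check\kappa=1$ on $[1,2]$. Then $S(v_0)=\int S(v_0+s)\,T\kappa(Ts)\,ds$. The part of this integral outside a fixed neighbourhood of $s=0$ is $O(1)$, so H\"older's inequality gives $S(v_0)=o(T)$. In other words,
$$
\sum_{T<\gamma\le2T}y^{i\gamma}=o(T),\qquad y=xe^{v_0}.
$$
For a given large $y$, this applies to all $T$ between $\sqrt y/\log^2y$ and $\sqrt y\log y$. Summing dyadically, and counting the lower zeroes trivially, we get $\sum_{0<\gamma\le w}y^{i\gamma}=o(w+\sqrt y)$ uniformly for $w\le\sqrt y\log y$.

Fix $k_0\in C_c^\infty(\R)$, and apply the explicit formula to $k(r)=k_0(\sqrt y\,(r-\log y))$. Here $\check k(t)=y^{-1/2+it}\,\check k_0(t/\sqrt y)$. The sum over zeroes is $o(1)$, by partial summation and the decay of $\check k_0$. The integral against $\bar d$ is $o(1)$, by an integration by parts. The polar terms give $\int k_0+o(1)$. Hence
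$$
\sum_n\Lambda(n)\,k_0\big(\sqrt y\log(n/y)\big)=\sqrt y\,\Big(\int k_0+o(1)\Big).
$$
Approximating $\mathbf 1_{[0,c]}$ from above and below gives the asymptotic formula. Proper prime powers contribute only $O(\log^2y)$ to it, so the interval contains primes.
\end{proof}

\end{document}
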